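# Approximating Minimum-Depth Decision Trees in Bounded VC Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal decision tree problem, in which a learner must identify one of $m$ known hypotheses with as few binary tests as possible in the worst case. The greedy algorithm is an $O(\log m)$-approximation, which is best possible in general. We give a randomized polynomial-time $O(d\log \mathrm{OPT})$-approximation for hypothesis classes of VC dimension $d$. This extends the $\epsilon$-net guarantee for hitting set to adaptive strategies. Our algorithm rounds a new linear relaxation and competes even with bounded-error randomized learners. As a result, we determine the largest gap between deterministic and randomized exact learning in VC dimension $d$, up to a constant factor. We also give an $O(d\log^3\mathrm{OPT})$-approximation for trees that only need to determine a label, and show that the factor $\log\mathrm{OPT}$ cannot be avoided for $d=3$ under a standard complexity assumption.

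## 1 Introduction

Adaptive testing is a basic model in diagnosis, computer vision and active learning. A learner faces an unknown hypothesis from a known class. She performs yes/no tests one at a time, choosing each in light of the earlier answers. Her strategy is a decision tree, and its depth is the number of tests she needs in the worst case.

We focus on computing a tree whose depth is close to the minimum, $\mathrm{OPT}$. With $m$ hypotheses, always making the most balanced split gives an $O(\log m)$-approximation (Arkin et al., 1998; Moshkov, 2004). No polynomial-time algorithm does asymptotically better unless $\mathrm{P}=\mathrm{NP}$ (Laber and Nogueira, 2004). The obstacle is hitting set: to rule out every rival of the true hypothesis, the learner must hit each set of tests on which a rival disagrees with it.

For hitting set, much more is known about structured instances. If the sets have VC dimension $d$, then $\epsilon$-nets give an $O(d\log\mathrm{OPT})$-approximation, whatever the number of sets (Brönnimann and Goodrich, 1995; Even et al., 2005). The classes used in learning and vision usually have small VC dimension, yet to our knowledge no analogous result was known for decision trees. The difficulty is that the sets to be hit depend on the true hypothesis, which the learner does not know. Solving a new hitting set instance each time the number of candidates halves brings the factor $\log m$ back.

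**Our model and results.** We allow each hypothesis to carry a label, and ask the tree to determine the label. The case of distinct labels is *identification*, also known as exact learning with membership queries. Let $\mathrm{RAND}\le\mathrm{OPT}$ be the number of tests needed by a randomized learner who may err with probability $1/3$.

Our main result (Theorem 3.6) is a randomized polynomial-time algorithm that builds an error-free tree of depth
$$O(d\cdot \mathrm{RAND}\cdot\log \mathrm{RAND}+\log m).$$
For identification the last term is absorbed, and we obtain an $O(d\log\mathrm{OPT})$-approximation. The improvement is exponential when adaptivity is effective. For example, consider active learning of halfspaces in fixed dimension from a pool of $n$ points. The greedy guarantee is $O(\log n)$, while ours is $O(\log\log n)$ on every pool that can be learned with polylogarithmically many labels.

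For general labels, $\log m$ may be much larger than $\mathrm{OPT}$. A second algorithm removes this term and is an $O(d\log^3\mathrm{OPT})$-approximation (Theorem 4.1). It applies to the problem of fitting a classification tree of minimum depth to a data set.

We also show that the main bound is tight in two senses. For every $d\ge3$ there are identification instances with $\mathrm{OPT}=\Omega(d\cdot\mathrm{RAND}\cdot\log\mathrm{RAND})$ (Theorem 4.3). Moreover, a ratio of $o(\log\mathrm{OPT})$ is hard to achieve already for $d=3$ (Theorem 4.4).

Our analysis has three ingredients. The first is a linear relaxation with one constraint for each triple of hypotheses (Section 3.1). The second is a minimax argument, which produces a random test that makes progress for all remaining candidates at once. The third is a tail bound for a game played on an i.i.d. stream, which replaces the $\epsilon$-net theorem when the sampling distribution is chosen adaptively (Section 3.2).

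### 1.1 Additional Related Work

**Optimal Decision Trees.** The closest earlier results concern worst-case depth. Hegedüs (1995) characterizes $\mathrm{OPT}$ by the extended teaching dimension, up to a factor $O(\log m)$. Bshouty and Makhoul (2018) show that the approximation ratio of greedy is also at most proportional to this dimension. Searching in a tree with edge queries is a special case of VC dimension one, and can be solved exactly (Mozes et al., 2008).

Logarithmic ratios are known for average depth (Dasgupta, 2004; Gupta et al., 2017) and for general labels (Cicalese et al., 2014). Zhuo and Nagarajan (2025) and Szyfelbein (2026) give simpler algorithms with logarithmic ratios. For average depth under the uniform prior, Li et al. (2020) prove a ratio of $O(\log m/\log\mathrm{OPT})$. Our ratios, in contrast, are functions of $d$ and $\mathrm{OPT}$ alone.

**Query Complexity.** Repeating a randomized learner and fixing her coins gives $\mathrm{OPT}=O(\mathrm{RAND}\cdot\log m)$. Arunachalam et al. (2026) prove tight separations between classical and quantum exact learning for unrestricted classes. Our relaxation resembles the classical adversary bound (Aaronson, 2006; Laplante and Magniez, 2008), whose constraints involve pairs of inputs. Our rounding uses triples in an essential way.

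**Sampling from Disagreement Regions.** Our learner tests a point on which two random candidates disagree, as in query by committee (Freund et al., 1997). Here the relaxation chooses both the candidates and the point. For hitting set, Mustafa (2019) analyzes the related procedure of repeatedly sampling from a set that has not yet been hit.

**Smoothed Online Learning.** We adapt the idea of Haghtalab et al. (2021) of coupling adaptive samples of bounded density with an i.i.d. stream. Block et al. (2024) use such a coupling to bound the expected number of mistakes of any consistent learner. Lemma 3.4 is a bound of the same kind. We need a sharper dependence on the density bound than theirs, as well as an exponential tail, so we give a different proof.

## 2 Setting and Background

There is a set $Q$ of $n$ *tests* and a class $H$ of $m$ distinct *hypotheses* $h:Q\to\{0,1\}$, given as an $m\times n$ table. Each hypothesis has a *label*, and at least two labels occur. Two hypotheses *conflict* if their labels differ. We write $d\geq 1$ for the VC dimension of $H$, i.e., the largest size of a set of tests on which $H$ realizes every pattern of answers. Our algorithms do not need to know $d$.

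**Definition 2.1 (Decision Tree).** A decision tree is a binary tree with a test at each internal node and a label at each leaf. A hypothesis $h$ follows the path given by its answers, and the *depth of $h$* is the length of this path. The tree is *valid* if every $h\in H$ reaches a leaf with its own label.

**Definition 2.2 (Benchmarks).** $\mathrm{OPT}$ is the minimum depth of a valid tree. $\mathrm{RAND}$ is the least $k$ for which some distribution over trees of depth at most $k$ labels each $h\in H$ correctly with probability at least $2/3$.

We often describe a tree by the interaction in Figure 1.

> **Adaptive Testing**
> 1. A target $g\in H$ is fixed and hidden from the learner. The set of candidates is $V=H$.
> 2. While $V$ contains a conflicting pair, the learner picks a test $q$, observes $g(q)$, and removes from $V$ every hypothesis that answers differently.
> 3. The learner outputs the common label of $V$.

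*Figure 1: The learner's interaction with the target.*

**Notation.** The *disagreement set* of $h,a\in H$ is $\Delta(h,a)=\{q:h(q)\ne a(q)\}$. We write $\mathcal D$ for the family of all disagreement sets, including the empty set. For $x\in\mathbb R_{\ge0}^Q$ and $S\subseteq Q$, let $x(S)=\sum_{q\in S}x(q)$ and $\|x\|=x(Q)$. Let $u^+=\max\{u,0\}$. Logarithms written $\log$ are binary, and inside asymptotic notation they are taken to be at least $1$. All hidden constants are absolute, and we do not optimize them.

**Discussion.** In pool-based active learning, the tests are unlabeled points and the hypotheses are the possible labelings of the pool. Halfspaces in $\mathbb R^p$ give $d\le p+1$. In the geometric model of Arkin et al. (1998), the tests are point probes and the hypotheses are polygons, so $d=O(1)$ if the number of sides is bounded. When fitting a classification tree, the hypotheses are data points and the tests are the permitted splits. Any list of linear splits in $\mathbb R^p$ gives $d\le p$.

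### 2.1 Preliminaries

Clearly $1\le\mathrm{RAND}\le\mathrm{OPT}\le m-1$. For identification, a tree of depth $k$ is correct on at most $2^k$ hypotheses. Hence $2^{\mathrm{RAND}}\ge 2m/3$, and
$$\log m\le 2\,\mathrm{RAND}. \tag{1}$$

We use the following standard facts.

**Traces** (Sauer, 1972). For $k\ge d$, the class $H$ has at most $(ek/d)^d$ traces on any set of at most $k$ tests. So $\mathcal D$ has at most $(ek/d)^{2d}$ traces on such a set, and its VC dimension is at most $10d$.

**Nets** (Haussler and Welzl, 1987; Blumer et al., 1989). Fix a distribution, a set family of VC dimension at most $v$, and $\epsilon\le1/2$. An *$\epsilon$-net* is a set of points that meets every member of probability at least $\epsilon$. An i.i.d. sample of size $O(v\epsilon^{-1}\log(1/\epsilon))$ is an $\epsilon$-net with probability at least $1/2$.

**Chernoff bounds.** A binomial variable of mean $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$. It is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

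## 3 Computing a Shallow Tree

We first solve a linear program that assigns each hypothesis a fractional set of tests. We then turn its solution into a rule for drawing the next test. To analyze this rule, we fix a target and simulate the learner on an i.i.d. stream drawn from the target's fractional set. The resulting tail bound is strong enough for a union bound over all targets.

### 3.1 A Linear Relaxation

In a valid tree, the paths of two conflicting hypotheses split at some node. Suppose that $g$ and $h$ both conflict with $a$. Both split nodes lie on the path of $a$, so one is weakly above the other. Thus either $g$ visits the node where $h$ and $a$ split, or $h$ visits the node where $g$ and $a$ split. Our relaxation records this property, with some slack to accommodate errors.

**Definition 3.1 (Fractional Tree).** A fractional tree consists of a vector $x_h\in[0,1]^Q$ for each $h\in H$, and a probability distribution $s_{h,a}$ on $\Delta(h,a)$ for each ordered conflicting pair $(h,a)$. Define the *overlap*
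$$\beta_{h,a}(g)=\sum_{q\in Q}\min\{s_{h,a}(q),\,x_g(q)\}.$$
We require that
$$\beta_{h,a}(g)+\beta_{g,a}(h)\ge \tfrac13 \tag{2}$$
whenever $g$ and $h$ both conflict with $a$. The case $g=h$ is included.

With one auxiliary variable for each minimum, these conditions form a linear program of size polynomial in $m$ and $n$. Let $\mathrm{LP}$ be the minimum of $\max_h\|x_h\|$ over all fractional trees.

**Proposition 3.2.** *Consider a distribution over trees that labels each hypothesis correctly with probability at least $2/3$. There is a fractional tree in which $\|x_h\|$ is at most the expected depth of $h$, for every $h$. In particular, $\mathrm{LP}\le\mathrm{RAND}$.*

*Proof.* Let $x_h(q)$ be the probability that $q$ appears on the path of $h$. Then $\|x_h\|$ is at most the expected depth of $h$.

For a conflicting pair, let $s'_{h,a}(q)$ be the probability that the paths of $h$ and $a$ split at a node with test $q$. This vector is supported on $\Delta(h,a)$. If the paths do not split, the tree errs on $h$ or on $a$. Hence $1/3\le\|s'_{h,a}\|\le1$. Set $s_{h,a}=s'_{h,a}/\|s'_{h,a}\|$, so that $s_{h,a}\ge s'_{h,a}$.

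Let $E_{h,a}(g)$ be the event that $h$ and $a$ split at a node that $g$ visits. The probability that this happens at a node with test $q$ is at most $\min\{s'_{h,a}(q),x_g(q)\}$. Therefore $\Pr[E_{h,a}(g)]\le\beta_{h,a}(g)$.

Suppose that $h$ and $a$ split at a node $v$. If $g$ visits $v$, then $E_{h,a}(g)$ holds. Otherwise $g$ leaves the path of $a$ strictly above $v$, at a node that $h$ visits, and $E_{g,a}(h)$ holds. So the union of the two events has probability at least $1/3$, which proves (2). ∎

### 3.2 An $O(d\log\mathrm{OPT})$-Approximation

Fix any fractional tree for the rest of this subsection.

**Choosing the Next Test.** The learner does not know which vector $x_g$ belongs to the target. She can nevertheless find a random pair of candidates with large overlap for every possible target.

**Lemma 3.3.** *Let $V\subseteq H$ contain a conflicting pair. One can compute in polynomial time a distribution $P_V$ over ordered conflicting pairs in $V$ such that*
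$$\mathbb E_{(h,a)\sim P_V}\left[\beta_{h,a}(g)\right]\ge\tfrac1{12}\qquad\text{for all } g\in V.$$

*Proof.* The conditions on $P_V$ form a linear program, so we only need to prove existence. By the minimax theorem, it suffices to show that for each distribution $\mu$ on $V$ there is a conflicting pair with $\mathbb E_{g\sim\mu}[\beta_{h,a}(g)]\ge1/12$.

Some label present in $V$ has $\mu$-mass at most $1/2$. Let $a\in V$ have this label, and let $V'$ be the set of members of $V$ that conflict with $a$. Then $\mu(V')\ge1/2$. Draw $g$ and $h$ independently from $\mu$ conditioned on $V'$. By symmetry and (2),
$$\mathbb E[\beta_{h,a}(g)]=\tfrac12\,\mathbb E[\beta_{h,a}(g)+\beta_{g,a}(h)]\ge\tfrac16.$$
Fix an $h\in V'$ that attains at least this average. Overlaps are nonnegative, so $\mathbb E_{g\sim\mu}[\beta_{h,a}(g)]\ge\mu(V')/6\ge1/12$. ∎

Let $z_V=\mathbb E_{(h,a)\sim P_V}[s_{h,a}]$. This is a probability distribution over tests.

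> **Algorithm 1: Rounding a Fractional Tree**
> 1. Set $V=H$.
> 2. While $V$ contains a conflicting pair, draw $q\sim z_V$, perform test $q$, and update $V$.
> 3. Output the common label of $V$.

Every test in the support of $z_V$ separates two members of $V$. So if we follow both answers at every step, with fresh randomness at each node, we obtain a valid tree with at most $m$ leaves in expected polynomial time. The path of any $g$ in this tree is distributed as the run of Algorithm 1 on target $g$.

**Bounding Catches in a Random Stream.** The $\epsilon$-net theorem does not apply to Algorithm 1, because $z_V$ depends on the earlier samples. We use the following game instead.

Points $\xi_1,\dots,\xi_K$ are drawn i.i.d. from a distribution on a finite set. Before trial $k$, a player chooses a set $R_k$ from a fixed family $\mathcal R$, and an arbitrary subset $S_k\subseteq R_k$. Her choice may depend on $\xi_1,\dots,\xi_{k-1}$ and on private coins. Trial $k$ is a *catch* if $\xi_k\in S_k$. The only rule is that $R_k$ may not contain a point caught in an earlier trial.

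**Lemma 3.4.** *Suppose that $\mathcal R$ has at most $N$ traces on any set of at most $2K$ points. For every integer $j\ge1$ and every $\lambda>0$, with probability at least $1-2e^{-\lambda}$ the number of catches is at most*
$$\frac{4K}{j}+8j\ln(KN)+9\lambda+4 .$$

*Proof Sketch.* If there are many catches, the sets $S_k$ must overlap heavily. Then $j$ randomly selected sets $R_k$ cover much of what the player tried to catch before choosing them. By the rule of the game, all of these attempts failed. This is very unlikely for a fixed selection, and there are only $(KN)^j$ essentially different selections. The full proof is in Appendix A. ∎

**From Tests to Catches.** We now embed Algorithm 1 in this game so that a constant fraction of its tests are catches.

**Lemma 3.5.** *There is an absolute constant $C$ with the following property. Let $g\in H$, let $B\ge\max\{2,\|x_g\|\}$ be an integer, and let $T\ge C\,dB\ln B$ be an integer. On target $g$, Algorithm 1 performs $2T$ or more tests with probability at most $4e^{-T/900}$. In particular, it performs $O(dB\log B)$ tests in expectation.*

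*Proof.* Choose a vector $\nu\ge x_g$ with $\|\nu\|=B$. Let $\xi_1,\xi_2,\dots$ be i.i.d. with distribution $\nu/B$. We simulate the algorithm in a sequence of trials, each of which performs at most one test. If the algorithm has not halted and its current candidate set is $V$, trial $k$ proceeds as follows.

1. Draw $(h,a)\sim P_V$. Write $s=s_{h,a}$, let $\rho=\min\{s,x_g\}$ coordinatewise, and let $\beta=\|\rho\|=\beta_{h,a}(g)$.
2. Draw $U$ uniformly from $[0,1)$. Set $R_k=\Delta(h,a)$ and $S_k=\{q: U\nu(q)<\rho(q)\}$.
3. If $\xi_k\in S_k$, perform test $\xi_k$. Otherwise, with probability $(1-\beta)/(B-\beta)$ perform a test drawn from $(s-\rho)/(1-\beta)$, and with the remaining probability do nothing.

After the algorithm halts, we set $R_k=S_k=\emptyset$.

Condition on the past and on $(h,a)$. Since $\rho\le\nu$, the trial catches test $q$ with probability $\rho(q)/B$. It makes no catch with probability $(B-\beta)/B$, so the second branch performs $q$ with probability $(s(q)-\rho(q))/B$. In total, $q$ is performed with probability $s(q)/B$.

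Averaging over $(h,a)$, each trial performs test $q$ with probability $z_V(q)/B$, and otherwise leaves $V$ unchanged. The simulation therefore has the same law as Algorithm 1. Until the algorithm halts, each trial performs a test with conditional probability exactly $1/B$. By Lemma 3.3 and $g\in V$, it is a catch with conditional probability at least $1/(12B)$.

The trials are a legal play of the game with $\mathcal R=\mathcal D$. Indeed, $S_k$ lies in the support of $s$, which lies in $R_k$. Every point caught earlier has been performed as a test, and $h,a\in V$ agree on all such tests. So $R_k$ contains none of these points.

Let $K=BT$. Suppose that the algorithm performs at least $2T$ tests in total. Then one of the following three events occurs.

*(i) At least $2T$ tests are performed in the first $K$ trials.* This count is dominated by a binomial variable of mean $T$, so the event has probability at most $e^{-T/3}$.

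*(ii) The algorithm is still running after $K$ trials, and these contain at most $T/24$ catches.* For this event only, replace the catch indicators after halting by independent coins of bias $1/(12B)$. The resulting count dominates a binomial variable of mean $T/12$. So the event has probability at most $e^{-T/96}$.

*(iii) The first $K$ trials contain more than $T/24$ catches.* We apply Lemma 3.4 with $j=400B$, $\lambda=T/900$ and $N=(2eK/d)^{2d}$. Then $4K/j=9\lambda=T/100$, and $4\le T/100$ for large $C$.

To bound the remaining term, write $T=u\,dB$, so that $u\ge C\ln B$. Since $K\ge d$, we have $K\le(2eK/d)^d$, and hence
$$8j\ln(KN)\le 9600\,dB\,\ln(2eK/d)=9600\,dB\,\ln(2eB^2u).$$
For a sufficiently large absolute constant $C$, the conditions $u\ge C\ln B$ and $B\ge2$ imply $9600\ln(2eB^2u)\le u/100$. So this term is also at most $T/100$. The bound in Lemma 3.4 is then at most $T/25$, and event (iii) has probability at most $2e^{-T/900}$.

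Adding the three probabilities proves the tail bound. Summing the tail gives the bound on the expectation. ∎

**Combining the Steps.** It remains to apply the tail bound to all targets simultaneously.

**Theorem 3.6.** *There is a randomized polynomial-time algorithm that outputs a valid tree which, with probability at least $1/2$, has depth*
$$O(d\cdot\mathrm{LP}\cdot\log\mathrm{LP}+\log m)\le O(d\cdot\mathrm{RAND}\cdot\log\mathrm{RAND}+\log m).$$

*Proof.* Compute an optimal fractional tree and build the tree of Algorithm 1. Let $B=\max\{2,\lceil\mathrm{LP}\rceil\}$. Constraint (2) with $g=h$ gives $\mathrm{LP}\ge1/6$, so $B=O(\mathrm{LP})$. Set
$$T=\big\lceil\max\{C\,dB\ln B,\ 900\ln(8m)\}\big\rceil.$$
By Lemma 3.5, each hypothesis has depth at least $2T$ with probability at most $1/(2m)$. A union bound gives the first expression, and Proposition 3.2 gives the second. ∎

Keeping the shallowest tree from $k$ independent runs raises the success probability to $1-2^{-k}$.

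**Corollary 3.7.** *Every identification instance satisfies $\mathrm{OPT}=O(d\cdot\mathrm{RAND}\cdot\log\mathrm{RAND})$. Identification has a randomized polynomial-time $O(d\log\mathrm{OPT})$-approximation.*

*Proof.* Combine Theorem 3.6 with (1) and $\mathrm{RAND}\le\mathrm{OPT}$. ∎

**Remark 3.8.** The proof of Lemma 3.5 needs only that $T$ be a large constant multiple of $B\ln(KN)$. We may always take $N=m^2$, and $B\le m$ in Theorem 3.6. So the same tree also has depth $O(\mathrm{RAND}\cdot\log m)$, and its guarantee is never asymptotically worse than that of greedy.

### 3.3 Average Depth

Lemma 3.5 bounds the cost of each target in terms of its own vector $x_g$. This gives a guarantee under any prior.

**Corollary 3.9.** *Given a prior $\pi$ on $H$, one can compute in randomized polynomial time a valid tree whose expected average depth is*
$$O(d)\cdot\min_{\mathcal T}\ \sum_{h\in H}\pi(h)\,D_{\mathcal T}(h)\log\big(2D_{\mathcal T}(h)\big),$$
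*where $\mathcal T$ ranges over valid trees and $D_{\mathcal T}(h)$ is the depth of $h$ in $\mathcal T$.*

*Proof.* Let $\psi(u)=1+\sum_{i=0}^{\lceil\log n\rceil}(u+1-2^i)^+$. This function is nondecreasing, convex and piecewise linear. It is $O((u+2)\log(u+2))$ for all $u\ge0$, and of exactly this order on $[0,n]$.

Minimizing $\sum_h\pi(h)\psi(\|x_h\|)$ over fractional trees is a linear program. By Proposition 3.2, its value is at most $\sum_h\pi(h)\psi(D_{\mathcal T}(h))$ for every valid $\mathcal T$. By Lemma 3.5, Algorithm 1 gives each $h$ expected depth $O(d\,\psi(\|x_h\|))$. The claim follows since $D_{\mathcal T}(h)\ge1$. ∎

## 4 Extensions

We now remove the additive term from Theorem 3.6 (Section 4.1) and prove two lower bounds (Section 4.2).

### 4.1 Removing the Dependence on the Number of Hypotheses

The term $\log m$ comes from the union bound over targets. We avoid it by using nets that are verified in advance. To keep their total size small, we organize them like a binary counter, following Bentley and Saxe (1980).

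**Theorem 4.1.** *For arbitrary labels, there is a randomized polynomial-time algorithm that outputs a valid tree which, with probability at least $1/2$, has depth $O(d\cdot\mathrm{RAND}\cdot\log^3\mathrm{RAND})$. In particular, it is an $O(d\log^3\mathrm{OPT})$-approximation.*

*Proof.* Fix an optimal fractional tree. Let $B=\lceil\mathrm{LP}\rceil\le\mathrm{RAND}$, and let $L$ be the number of binary digits of $24B$. For an integer $t\ge1$, let $b(t)$ be the largest power of two that divides $t$.

The learner starts with $y_0=0$ and works in rounds. If the candidate set $V$ at the start of round $t$ contains a conflicting pair, she does the following.

1. Set $y_t=y_{t-1}+z_V$.
2. Let $w_t=y_t-y_{t-b(t)}$, so that $\|w_t\|=b(t)$. Find a set of tests that meets every $\Delta\in\mathcal D$ with $w_t(\Delta)\ge1/(24L)$.
3. Perform these tests and update $V$.

We first claim that after round $t\le24B$, any two candidates $h,a$ satisfy
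$$y_t(\Delta(h,a))\le\tfrac1{24}. \tag{3}$$
Removing the binary digits of $t$ one at a time, lowest first, writes $y_t$ as a sum of at most $L$ vectors $w_{t'}$ with $t'\le t$. No test in $\Delta(h,a)$ has been performed. So each of these vectors gives $\Delta(h,a)$ weight less than $1/(24L)$, which proves (3).

Next we bound the number of rounds. For target $g$, let $r_t=\sum_q(x_g(q)-y_t(q))^+$. Consider a round $t\le24B+1$ that starts with candidate set $V$. Then
$$
\begin{aligned}
r_{t-1}-r_t&=\sum_q\min\{z_V(q),\,(x_g(q)-y_{t-1}(q))^+\}\\
&\ge\mathbb E_{(h,a)\sim P_V}\Big[\sum_q\min\{s_{h,a}(q),\,(x_g(q)-y_{t-1}(q))^+\}\Big]\\
&\ge\mathbb E_{(h,a)\sim P_V}\big[\beta_{h,a}(g)-y_{t-1}(\Delta(h,a))\big]\ \ge\ \tfrac1{24}.
\end{aligned}
$$
The first inequality holds because a minimum is concave in its first argument. The second holds term by term, since $s_{h,a}$ is supported on $\Delta(h,a)$. The third uses Lemma 3.3 and (3). As $r_0\le B$ and $r_t\ge0$, there are at most $24B$ rounds.

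The set in step 2 is an $\epsilon$-net for $\mathcal D$ under the distribution $w_t/b(t)$, with $\epsilon=1/(24L\,b(t))$. Since $\log(1/\epsilon)=O(L)$, a sample of size $O(d\,b(t)L^2)$ is such a net with probability at least $1/2$. Each of the $L$ possible values of $b(t)$ contributes at most $24B$ to $\sum_{t\le24B}b(t)$. The total number of tests is therefore $O(dBL^3)$.

Finally, we build the tree by following all answers that leave $V$ nonempty, skipping tests that are constant on $V$. At most $24Bm$ rounds are executed in the whole tree. A proposed net can be checked in polynomial time. In each round, we try sample sizes $1,2,4,\dots$, making $\lceil\log(48Bm)\rceil$ attempts at each size, and keep the first net found. If the size reaches $n$, we use all of $Q$. With probability at least $1/2$, every net in the tree is within a constant factor of the size above. ∎

### 4.2 Tightness

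Both lower bounds use the same reduction. Let $\mathcal S=\{S_1,\dots,S_r\}$ be a family of nonempty subsets of a finite set $Y$. Let $\tau$ be the minimum size of a hitting set for $\mathcal S$. We define an identification instance with tests $Y\times\{1,\dots,r\}$ and hypotheses
$$h_0\equiv0,\qquad h_i(p,k)=\mathbf 1\{p\in S_i\text{ and }i\ge k\}\quad(1\le i\le r).$$
These hypotheses are distinct.

**Lemma 4.2.** *Suppose that $\mathcal S$ has VC dimension at most $v$. The instance above has the following properties.*

1. *Its VC dimension is at most $v+1$.*
2. *A valid tree of depth $D$ yields a hitting set of size at most $D$ in polynomial time.*
3. *$\mathrm{OPT}\le\tau+\lceil\log r\rceil$.*
4. *If some distribution on $Y$ gives every $S_i$ probability at least $\epsilon$, then $\mathrm{RAND}\le\lceil2/\epsilon\rceil+\lceil\log r\rceil$.*

*Proof.* For part 1, suppose that $(p_1,k_1),\dots,(p_l,k_l)$ are shattered and that $k_l$ is the largest second coordinate. A hypothesis $h_i$ that answers $1$ on the last test has $i\ge k_l$. Its answer on each test $(p_c,k_c)$ is then $\mathbf 1\{p_c\in S_i\}$. So $p_1,\dots,p_{l-1}$ are distinct and shattered by $\mathcal S$.

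For part 2, every $h_i$ with $i\ge1$ leaves the path of $h_0$ at a test $(p,k)$ with $p\in S_i$. The first coordinates of the tests on this path form a hitting set.

For parts 3 and 4, note that once a test $(p,1)$ is answered $1$, the tests $(p,k)$ find the target by binary search. If no such answer is seen, the learner outputs $h_0$. For part 3, she tries the points of a minimum hitting set. For part 4, she tries $\lceil2/\epsilon\rceil$ random points and errs with probability at most $e^{-2}<1/3$. ∎

**Theorem 4.3.** *For every $d\ge3$, there are identification instances of VC dimension at most $d$, with $\mathrm{RAND}$ arbitrarily large, such that $\mathrm{OPT}=\Omega(d\cdot\mathrm{RAND}\cdot\log\mathrm{RAND})$.*

*Proof.* Let $v=d-1$. Komlós et al. (1992) show that for fixed $v\ge2$ and $\epsilon\to0$, there are finite set systems of VC dimension at most $v$ in which every $\epsilon$-net for the uniform distribution has size at least
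$$\Big(v-2+\tfrac{2}{v+2}-o(1)\Big)\,\epsilon^{-1}\ln(1/\epsilon).$$
For small $\epsilon$, this is at least $(v/5)\,\epsilon^{-1}\ln(1/\epsilon)$. Keep only the sets of probability at least $\epsilon$.

By the theorem of Vapnik and Chervonenkis (1971), there is a multiset of $O(v\epsilon^{-2}\log(v/\epsilon))$ points of which every remaining set contains at least an $\epsilon/2$ fraction. Restrict the system to these points and merge equal traces. This does not decrease $\tau$. By Sauer's bound, the number $r$ of sets now satisfies $\log r=O(v\log(v/\epsilon))$, which is at most $1/\epsilon$ for small $\epsilon$.

Lemma 4.2 gives an instance of VC dimension at most $d$ with
$$\mathrm{RAND}\le6/\epsilon\qquad\text{and}\qquad\mathrm{OPT}\ge(v/5)\,\epsilon^{-1}\ln(1/\epsilon).$$
This is the claimed gap. As $\epsilon\to0$ we have $m>\mathrm{OPT}\to\infty$, so $\mathrm{RAND}\to\infty$ by (1). ∎

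**Theorem 4.4.** *Unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{O(\log\log n)})$, no randomized polynomial-time algorithm approximates identification in VC dimension at most $3$ within a factor $o(\log\mathrm{OPT})$.*

*Proof.* Under the same assumption, Kumar et al. (2000) rule out randomized polynomial-time $o(\log r)$-approximations for set cover on $r$ elements, even if any two sets share at most one element. The dual is a hitting set instance with $r$ sets, in which any two points lie together in at most one set. This property forces VC dimension at most $2$, and it is preserved under disjoint unions. Let $\tau$ be the optimum of this instance.

Apply Lemma 4.2 to $r$ disjoint copies. The resulting instance has $d\le3$, $m=r^2+1$, and
$$\mathrm{OPT}\le r\tau+\lceil2\log r\rceil\le3r\tau.$$
An $\alpha$-approximate tree yields a hitting set of size at most $3\alpha r\tau$ for the union. Some copy is then hit by at most $3\alpha\tau$ points. Since $\mathrm{OPT}\le r^2$, a ratio of $o(\log\mathrm{OPT})$ would give $\alpha=o(\log r)$. ∎

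## 5 Conclusions and Future Research

We have shown that, in VC dimension $d$, adaptive identification admits the same $O(d\log\mathrm{OPT})$ ratio as hitting set. The same factor, with $\mathrm{RAND}$ in place of $\mathrm{OPT}$, is the largest possible advantage of randomization in exact learning.

Several questions remain. First, for general labels we do not know whether the additive $\log m$ can be removed without paying two more logarithmic factors. Next, halfplanes and disks have $\epsilon$-nets of size $O(1/\epsilon)$, and hitting set for them has constant-factor approximations. Our analysis counts traces and does not exploit this, so a constant ratio for the corresponding decision tree problems remains open. Finally, we treat only tests of equal cost. It would be useful to extend Lemma 3.4 to tests of different costs.

## References

- S. Aaronson. Lower bounds for local search by quantum arguments. *SIAM J. Comput.*, 2006.
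- E. Arkin, H. Meijer, J. Mitchell, D. Rappaport, S. Skiena. Decision trees for geometric models. *Int. J. Comput. Geom. Appl.*, 1998.
- S. Arunachalam, A. S. Gilani, N. Mande. Optimal quantum-classical separations for exact learning. arXiv:2609.38073, 2026.
- J. Bentley, J. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms*, 1980.
- A. Block, A. Rakhlin, A. Shetty. On the performance of empirical risk minimization with smoothed data. arXiv:2402.14987, 2024.
- A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM*, 1989.
- H. Brönnimann, M. Goodrich. Almost optimal set covers in finite VC-dimension. *Discrete Comput. Geom.*, 1995.
- N. Bshouty, W. Makhoul. On polynomial time constructions of minimum height decision tree. arXiv:1802.00233, 2018.
- F. Cicalese, E. Laber, A. Saettler. Decision trees for function evaluation: Simultaneous optimization of worst and expected cost. arXiv:1309.2796; preliminary version in *ICML*, 2014.
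- S. Dasgupta. Analysis of a greedy active learning strategy. *NIPS*, 2004.
- G. Even, D. Rawitz, S. Shahar. Hitting sets when the VC-dimension is small. *Inf. Process. Lett.*, 2005.
- Y. Freund, H. S. Seung, E. Shamir, N. Tishby. Selective sampling using the query by committee algorithm. *Machine Learning*, 1997.
- A. Gupta, V. Nagarajan, R. Ravi. Approximation algorithms for optimal decision trees and adaptive TSP problems. *Math. Oper. Res.*, 2017.
- N. Haghtalab, T. Roughgarden, A. Shetty. Smoothed analysis with adaptive adversaries. *FOCS*, 2021.
- D. Haussler, E. Welzl. $\epsilon$-nets and simplex range queries. *Discrete Comput. Geom.*, 1987.
- T. Hegedüs. Generalized teaching dimensions and the query complexity of learning. *COLT*, 1995.
- J. Komlós, J. Pach, G. Woeginger. Almost tight bounds for $\epsilon$-nets. *Discrete Comput. Geom.*, 1992.
- V. S. A. Kumar, S. Arya, H. Ramesh. Hardness of set cover with intersection 1. *ICALP*, 2000.
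- E. Laber, L. Nogueira. On the hardness of the minimum height decision tree problem. *Discrete Appl. Math.*, 2004.
- S. Laplante, F. Magniez. Lower bounds for randomized and quantum query complexity using Kolmogorov arguments. *SIAM J. Comput.*, 2008.
- R. Li, P. Liang, S. Mussmann. A tight analysis of greedy yields subexponential time approximation for uniform decision tree. *SODA*, 2020.
- M. Moshkov. Greedy algorithm of decision tree construction for real data tables. *Transactions on Rough Sets I*, 2004.
- S. Mozes, K. Onak, O. Weimann. Finding an optimal tree searching strategy in linear time. *SODA*, 2008.
- N. Mustafa. Computing optimal epsilon-nets is as easy as finding an unhit set. *ICALP*, 2019.
- N. Sauer. On the density of families of sets. *J. Combin. Theory A*, 1972.
- M. Szyfelbein. Simpler logarithmic approximation algorithms for the optimal decision tree and adaptive set cover. arXiv:2604.12036, 2026.
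- V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.*, 1971.
- Z. Zhuo, V. Nagarajan. A simple approximation algorithm for optimal decision tree. arXiv:2505.15641, 2025.

## A Technical Appendix

*Proof of Lemma 3.4.* Fix the player's private coins, so that $R_k$ and $S_k$ are functions of $\xi_1,\dots,\xi_{k-1}$.

We generate the stream from a larger sample, as in the symmetrization of Vapnik and Chervonenkis (1971). Draw $\zeta_1,\dots,\zeta_{2K}$ i.i.d., draw an independent uniform permutation $\phi$ of $\{1,\dots,2K\}$, and let $\xi_k=\zeta_{\phi(k)}$. Condition on $\zeta_1,\dots,\zeta_{2K}$. For $R\in\mathcal R$, call $\bar R=\{p:\zeta_p\in R\}$ its *index set*. There are at most $N$ distinct index sets.

For $k\le K$, let
$$I_k=\{p\notin\{\phi(1),\dots,\phi(k-1)\}:\ \zeta_p\in S_k\}.$$
This set is determined by $\phi(1),\dots,\phi(k-1)$, and trial $k$ is a catch exactly when $\phi(k)\in I_k$. Given the past, $\phi(k)$ is uniform on a set of between $K$ and $2K$ indices. So for any fixed set $W$ of indices,
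$$\frac{|I_k\cap W|}{2K}\ \le\ \Pr\big[\phi(k)\in I_k\cap W\ \big|\ \phi(1),\dots,\phi(k-1)\big]\ \le\ \frac{|I_k\cap W|}{K}. \tag{4}$$
Let $A$ be the number of catches, and let $Z=\sum_{k\le K}|I_k|/K$.

**Part 1: $A$ is not much larger than $Z$.** By (4), the conditional expectation of $\exp(\mathbf 1\{\phi(k)\in I_k\})$ is at most
$$1+(e-1)|I_k|/K\le\exp(2|I_k|/K).$$
Conditioning successively gives $\mathbb E[e^{A-2Z}]\le1$. By Markov's inequality, with probability at least $1-e^{-\lambda}$,
$$A\le2Z+\lambda. \tag{5}$$

**Part 2: No clean witness is heavy.** A *witness* is a list $\omega=(k_1,J_1,\dots,k_j,J_j)$, where each $k_i\in\{1,\dots,K\}$ and each $J_i$ is an index set. There are at most $(KN)^j$ witnesses. Define
$$W_k=\bigcup_{i:\,k_i>k}J_i,\qquad M(\omega)=\sum_{k\le K}\frac{|I_k\cap W_k|}{2K}.$$
We call $M(\omega)$ the *weight* of $\omega$. We call $\omega$ *clean* if $\phi(k)\notin I_k\cap W_k$ for every $k\le K$.

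For a fixed witness, the sets $W_k$ are fixed. By (4) and the inequality $(1-u)e^u\le1$, the variable
$$\mathbf 1\{\phi(k)\notin I_k\cap W_k\}\cdot\exp\big(|I_k\cap W_k|/(2K)\big)$$
has conditional expectation at most $1$. Multiplying over $k$ gives $\mathbb E[\mathbf 1\{\omega\text{ clean}\}\,e^{M(\omega)}]\le1$. By Markov's inequality and a union bound, with probability at least $1-e^{-\lambda}$ every clean witness satisfies
$$M(\omega)\le j\ln(KN)+\lambda. \tag{6}$$

**Part 3: Some clean witness has weight comparable to $Z$.** Fix any outcome of the game. Draw $k_1,\dots,k_j$ independently and uniformly from $\{1,\dots,K\}$, and set $J_i=\bar R_{k_i}$. This witness is always clean. Indeed, if $\phi(k)\in I_k$, then $\xi_k$ is caught, so it lies in no $R_{k'}$ with $k'>k$.

There are $KZ$ pairs $(k,p)$ with $p\in I_k$. Call such a pair *early* if $p\in I_{k'}$ for at least $K/j$ values $k'>k$. For each of the $2K$ indices $p$, only its last $\lceil K/j\rceil$ pairs can fail to be early. So there are at least $KZ-2K(K/j+1)$ early pairs.

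Since $I_{k'}\subseteq\bar R_{k'}$, an early pair satisfies $p\in W_k$ with probability at least $1-(1-1/j)^j\ge1/2$. Averaging over $k_1,\dots,k_j$, we find a clean witness with
$$M(\omega)\ \ge\ \frac12\cdot\frac{KZ-2K(K/j+1)}{2K}\ =\ \frac{Z-2K/j-2}{4}. \tag{7}$$

With probability at least $1-2e^{-\lambda}$, both (5) and (6) hold. Then (6) and (7) give $Z\le2K/j+2+4j\ln(KN)+4\lambda$. Substituting into (5) gives
$$A\le\frac{4K}{j}+8j\ln(KN)+9\lambda+4 .$$
This holds for every value of the private coins and of $\zeta_1,\dots,\zeta_{2K}$, so it also holds unconditionally. ∎
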